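\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\spread}{spread}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Maximum Flow in Directed Planar Graphs with\\
Vertex Capacities and Several Sources and Sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic $k^{O(1)} n\log n$ time algorithm for maximum flow in
a directed planar graph with $n$ vertices, $k$ sources and sinks, and
arbitrary real capacities on both arcs and vertices. For every fixed $k$ the
running time is $O(n\log n)$. This bound was known only for $k\le 3$, even for
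integer capacities.

With one source and one sink, vertex capacities can be eliminated by replacing
each vertex with a cycle. With more terminals this fails, because a cut may
pass several times through a vertex and pay for it once. We show that some
minimum cut has at most $k-2$ such vertices, and use this to compute a minimum
cut. To get a flow, we lower capacities until a cut that has such a vertex
becomes tight, and split the graph along it. At most $k-2$ splits are needed.
\end{abstract}

\section{Introduction}

Maximum flow is one of the problems for which planarity gives the largest
gains. In a directed planar graph with $n$ vertices, one source and one sink,
Borradaile and Klein~\cite{BK09} find a maximum flow in $O(n\log n)$ time.
Borradaile et al.~\cite{BKMNW17} allow any number of sources and sinks, in
$O(n\log^3 n)$ time. Both bounds hold for arbitrary real capacities on the
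arcs.

We consider the problem in which a vertex may have a capacity as well. The
usual reduction of Ford and Fulkerson~\cite{FF62} splits such a vertex in two,
and may destroy planarity. The planar problem was introduced by Khuller and
Naor~\cite{KN94}. For one source and one sink, Kaplan and
Nussbaum~\cite{KN11}, building on \cite{KN94} and on Zhang, Liang and
Chen~\cite{ZLC08}, solved it in $O(n\log n)$ time. They replace each vertex
with a cycle, find a maximum flow in the resulting planar graph, and cancel
flow-cycles in a careful way.

Let $k$ be the number of \emph{terminals}, that is, sources and sinks. For
$k>2$ the reduction of \cite{KN11} does not even preserve the value of the
flow. For example, take a vertex of capacity $1$ whose four neighbors are
alternately sources and sinks. The cycle that replaces it lets through two
units of flow.

Wang~\cite{W19} extended the $O(n\log n)$ bound to $k=3$. For larger $k$ he
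gave an algorithm for integer capacities bounded by $C$, which reduces the
violation of the vertex capacities geometrically. Enoch, Fox, Mesica and
Mozes~\cite{EFMM21} improved its running time to
$O(k^3 n\log n\min(k,\log^2 n)\log^2(nC))$. For integer capacities one can
also use the algorithms for general graphs of Chen et al.~\cite{CKLPPS22} and
of Wice~\cite{W26}; the latter takes $n\log^{O(1)}(nC)$ expected time here.
All these bounds for $k>3$ depend on $C$. The best published bound that we
know for real capacities, already for $k=4$, is $n^{3/2+o(1)}$. It follows
from the algorithm of Dadush, Orlin, Sidford and V\'egh~\cite{DOSV25} for
graphs of small tree-depth.

In this paper we extend the $O(n\log n)$ bound of \cite{KN11} to every fixed
number of terminals. Our algorithm is deterministic and strongly polynomial,
and runs in $O(k^8 n\log n)+k^{O(1)}\log n$ time (Theorem~\ref{thm:main}). It
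makes no assumption on the capacities, on the degrees, or on the positions of
the terminals. For fixed $k$ it is faster than the algorithm of \cite{EFMM21}
by a factor of $\log^2(nC)$, and it matches the bound of \cite{BK09} for two
terminals and no vertex capacities. The dependence on $k$ is polynomial, so we
do not obtain a near-linear bound when $k$ is large.

Several of our tools come from earlier work. Wang~\cite{W19} used a count of
Guattery and Miller~\cite{GM92} to show that an acyclic flow obtained from the
cycle construction overloads at most $k-2$ vertices. We prove a variant of
this fact, using two shortest-path passes as in \cite{KN11,KNK93}. The graph
in which a few vertices are split and the others are replaced with cycles
appears in \cite{W19,EFMM21}. Adding all violated constraints, and doubling
their weights, are techniques of Clarkson~\cite{C95}, and binary search with
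wrong answers was studied by Rivest et al.~\cite{RMKWS80}. What we add is a
bound on the number of vertices that a cut touches more than once, which makes
Clarkson's argument apply, and a way to turn exact cuts into an exact flow.

The paper is organized as follows. Section~\ref{sec:pre} contains definitions.
Section~\ref{sec:cut} describes the structure of cuts, and
Section~\ref{sec:flat} the matching structure of flows. In
Section~\ref{sec:ext} we combine the two and compute a minimum cut. In
Section~\ref{sec:tight} we make a suitable cut tight, and in
Section~\ref{sec:split} we split the graph along it. The last section
assembles the algorithm.

\section{Preliminaries} \label{sec:pre}

A \emph{network} is a directed graph $G=(V,E)$ without loops, with a given
embedding in the sphere. It has disjoint nonempty sets $S$ of \emph{sources}
and $T$ of \emph{sinks}, and $k=|S|+|T|$. Every arc $e$ has a capacity
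$c(e)\ge0$. A set $U$ of non-terminal vertices have capacities $c(v)\ge0$.
Every terminal $t$ has a \emph{quota} $d(t)\ge0$, which plays the role of its
capacity. Arcs that enter a source or leave a sink are useless, and we give
them capacity $0$. We assume that the maximum flow is finite. Then an infinite
arc capacity or quota can be replaced with the sum of all finite capacities
and quotas, so all these numbers are finite. Arithmetic operations and
comparisons take unit time. The input graph is simple and has $n$ vertices.
The networks that we construct may have parallel arcs, and always have $O(n)$
arcs. Connectivity always refers to the underlying undirected graph.

A network is \emph{normal} if it is connected, no two vertices of $U$ are
adjacent, and every face is bounded by three arcs. To make the input normal we
treat each component separately and subdivide every arc. We then
\emph{triangulate}, by placing a new vertex in each face and joining it, with
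arcs of capacity $0$, to every vertex occurrence on the boundary of the face.
This takes linear time. Networks are normal unless we say otherwise.

A \emph{flow} is a function $f$ on $E$ such that $0\le f\le c$, flow is
conserved at every non-terminal vertex, and the amount that leaves a source
$t$, or enters a sink $t$, is at most $d(t)$. Its \emph{value} $\val(f)$ is
the total amount that leaves the sources. We write $\load_f(v)$ for the amount
that enters $v$. A flow is \emph{feasible} if $\load_f(v)\le c(v)$ for all
$v\in U$. A \emph{maximum flow} is a feasible flow of largest value. A flow is
\emph{complete} if it meets every quota exactly, and a network is
\emph{solvable} if it has a complete feasible flow.

\subsection{Corners and heights}

A \emph{corner} $q$ of a vertex $v$ is the angle between two consecutive arcs
around $v$. We denote the face that contains it by $F(q)$. Let $f$ be a flow
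and let $v\in U$. We give the corners of $v$ \emph{heights} $p_f(q)$, such
that for every arc $e$ at $v$, the corner to the right of $e$ is higher by
$f(e)$ than the corner to its left. By conservation such heights exist, and
they are unique up to adding a constant. The net flow into $v$ through a run
of consecutive arcs is the difference between the heights at the two ends of
the run.

A \emph{window} is a nonempty set $I$ of consecutive corners of a vertex
$v\in U$. The set of all corners of $v$ is its \emph{full window}. We define
\[
 \spread_f(I)=\max_{q\in I}p_f(q)-\min_{q\in I}p_f(q),
\]
and write $\spread_f(v)$ when $I$ is the full window of $v$. The total ascent
in one turn around $v$ is $\load_f(v)$, so $\spread_f(v)\le\load_f(v)$. A flow
is \emph{weakly feasible} if $\spread_f(v)\le c(v)$ for all $v\in U$.

For any vertex $v$, list in cyclic order the arcs at $v$ that carry positive
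flow, and let $a_f(v)$ be the number of changes between incoming and outgoing
arcs in this list. This number is even. We call $v$ a \emph{saddle} of $f$ if
$a_f(v)\ge4$. If $v\in U$ is not a saddle then the heights ascend once and
descend once, so $\spread_f(v)=\load_f(v)$. Thus a weakly feasible flow can
exceed a vertex capacity only at a saddle.

\subsection{Potentials} \label{sec:pot}

For a real function $\psi$ on the faces, define
\[
 f_\psi(e)=f(e)+\psi(\text{face to the right of }e)-\psi(\text{face to the left of }e).
\]
The functions $f_\psi$ are exactly those that have the same net outflow as $f$
at every vertex \cite{H81,KNK93}. As heights of $f_\psi$ we may take
$p_f(q)+\psi(F(q))$.

We view a difference constraint $x(w)-x(u)\le\ell$ as an arc $(u,w)$ of length
$\ell$. For example, the bounds $0\le f_\psi\le c$ give the dual graph of $G$,
with every arc present in both directions. If the zero vector satisfies a
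system of difference constraints then all lengths are nonnegative. If in
addition the graph is strongly connected, then the distances from a node $o$
form the coordinatewise largest solution with $x(o)=0$, and the negated
distances to $o$ form the smallest one. In a planar graph these distances can
be found in linear time~\cite{HKRS97}.

\section{Cuts and pinches} \label{sec:cut}

A \emph{cut} is a partition $(A,Y,B)$ of $V$ with $Y\subseteq U$. Its
\emph{capacity} is
\[
 c(A,Y,B)=\sum_{y\in Y}c(y)+\sum_{e\text{ from }A\text{ to }B}c(e)
 +\sum_{s\in S\cap B}d(s)+\sum_{t\in T\cap A}d(t).
\]
The value of a maximum flow equals the minimum capacity of a cut~\cite{FF62}.
For a flow $f$ and $y\in Y$, let $\net_f(y)$ be the flow from $A$ to $y$ minus
the flow from $y$ to $A$. Summing the net outflow over the vertices of $A$
gives
\begin{equation} \label{eq:cut}
 \val(f)\le c(A,Y,B)+\sum_{y\in Y}\bigl(\net_f(y)-c(y)\bigr).
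\end{equation}
Equality requires that the arcs from $A$ to $B$ are saturated, and that the
arcs from $B$ to $A$ carry no flow.

A cut is \emph{clean} if every component of the induced graph $G[A]$ contains
a source, every component of $G[B]$ contains a sink, and every vertex of $Y$
has neighbors both in $A$ and in $B$.

\begin{lemma} \label{lem:clean}
Any cut can be changed in $O(n)$ time into a clean cut of no larger capacity.
\end{lemma}
\begin{proof}
First move to $B$ every component of $G[A]$ that has no source. Then move to
$A$ every component of $G[B]$ that has no sink. Last, move every $y\in Y$
whose neighbors are all on one side to that side. No step increases the
capacity.

Since $G$ is normal, the neighbors of any $y\in Y$ form a closed walk that
avoids $Y$, so $G-Y$ is connected. Hence each component that is moved in the
second step is adjacent to $A$, and joins a component that has a source. In
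the third step every moved vertex joins an existing component. So the
resulting cut is clean.
\end{proof}

Fix a clean cut and $y\in Y$. An \emph{$A$-sector} of $y$ is a maximal run of
consecutive arcs around $y$ whose other ends are in $A$, and a
\emph{$B$-sector} is defined in the same way. The two kinds alternate. Let
$\sigma(y)\ge1$ be the number of sectors of each kind. We call $y$ a
\emph{pinch} if $\sigma(y)\ge2$, and we let
\[
 \kappa=\sum_{y\in Y}(\sigma(y)-1).
\]
There are at most $\kappa$ pinches, and together they have at most $4\kappa$
sectors. For $W\subseteq V$ let $K(W)$ be the number of components of $G[W]$.

\begin{lemma} \label{lem:euler}
Every clean cut has $\kappa\le k-2$. If $Y\ne\emptyset$ then
\[
 \kappa=K(A)+K(B)-K(A\cup Y)-K(B\cup Y).
\]
\end{lemma}
\begin{proof}
If $Y$ is empty then $\kappa=0$, so assume that it is not. Then $A$ and $B$
are nonempty. For a nonempty set $W\subseteq V$, let $\chi(W)$ be $|W|$, minus
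the number of arcs of $G[W]$, plus the number of faces of $G$ whose three
vertices are in $W$.

These triangles are faces of $G[W]$. Every other face of $G[W]$ contains
exactly one component of $G-W$. Indeed, each triangle of $G$ in such a face
has a vertex outside $W$, its vertices outside $W$ are adjacent to each other,
and two triangles that share an arc not in $G[W]$ share a vertex outside $W$.
Euler's formula for $G[W]$ therefore gives
\[
 \chi(W)=1+K(W)-K(V\setminus W).
\]
If $y\in Y$ has $\alpha$ arcs whose other end is in $A$, then adding $y$ to
$A$ adds one vertex, $\alpha$ arcs and $\alpha-\sigma(y)$ triangles. No two
vertices of $Y$ are adjacent, so $\chi(A)-\chi(A\cup Y)=\kappa$, which is the
stated identity. The inequality follows from $K(A)\le|S|$ and $K(B)\le|T|$.
\end{proof}

Pinches are the only reason why a weakly feasible flow can be larger than a
cut.

\begin{lemma} \label{lem:pinch}
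Let $f$ be a weakly feasible flow whose value exceeds the capacity of a clean
cut. Then the cut has a pinch $y$ with $\load_f(y)\ge\net_f(y)>c(y)$, and $y$
is a saddle of $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:cut} some $y\in Y$ has $\net_f(y)>c(y)$. If $\sigma(y)=1$ then
$\net_f(y)$ is a difference of two heights, so it is at most
$\spread_f(y)\le c(y)$. Hence $y$ is a pinch. It is a saddle because
$\load_f(y)>c(y)\ge\spread_f(y)$.
\end{proof}

\section{Removing saddles} \label{sec:flat}

A flow may have many saddles. In this section we get rid of most of them by
canceling flow-cycles. We must not increase spreads, so we do not try to make
the flow acyclic. It is enough to remove the cycles that enclose no terminal.
We call the following operation \emph{flattening}.

\begin{lemma} \label{lem:flat}
Let $f$ be a flow and let $\mathcal I$ be a set of $r$ windows, such that each
corner is in at most two of them. In $O((r+1)n)$ time we can find a flow
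$g\le f$, with the same amount at every terminal, such that
\begin{enumerate}
\item $\spread_g(I)\le\spread_f(I)$ for every $I\in\mathcal I$ and for every
full window $I$;
\item $g$ has at most $k-2$ saddles, and the sum of $a_g(v)$ over them is less
than $4k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a variable $\psi(F)$ for every face, and a variable $z_I$ for every
window $I$ that is full or belongs to $\mathcal I$. Consider the difference
constraints
\[
 0\le f_\psi\le f, \qquad
 z_I+\min_I p_f\le p_f(q)+\psi(F(q))\le z_I+\max_I p_f \quad (q\in I).
\]
A suitable $z_I$ exists exactly when $\spread_{f_\psi}(I)\le\spread_f(I)$. The
zero vector is a solution. Fix a face $F_0$ incident to a terminal, let $\psi$
be the largest solution with $\psi(F_0)=0$, and let $f'=f_\psi$. Then form the
same system for $f'$, and let $g$ be the flow given by its smallest solution
that vanishes at $F_0$. Clearly $g\le f'\le f$, and the first property holds.

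To compute these solutions, call $z_I$ \emph{special} if the vertex of $I$ has
a window in $\mathcal I$. There are at most $2r$ special nodes. We draw $z_I$
at the position of its vertex. The constraint graph is then planar if we
delete all special nodes but one. So with $O(r+1)$ planar computations we find
the shortest paths from $F_0$, and from each special node, that have no
special node in their interior. Dijkstra's algorithm on the special nodes then
gives all distances from $F_0$. Distances to $F_0$ are found in the same way.
The total time is $O((r+1)n)$.

We turn to the second property. A \emph{left basin} of a flow is a face $R$ of
some connected subgraph formed by arcs of positive flow, such that $R$
contains no terminal, and $R$ lies to the left of each of its boundary arcs
and to the right of none. Thus $R$ is an open disc bounded by a directed
closed walk. A \emph{right basin} is defined symmetrically.

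Suppose that $f'$ has a left basin $R$. No terminal lies on a closed walk of
positive flow, so $F_0$ is outside $R$. Since $R$ is a disc in which flow is
conserved, there is a function $\varphi$ on the faces of $G$ inside $R$ that
increases by $f'(e)$ from the left to the right of every arc $e$ inside $R$.
Let $Z$ be the set of faces where $\varphi$ is smallest. An arc with both
sides in $Z$ carries no flow. An arc with exactly one side in $Z$ carries
positive flow and has $Z$ on its left, whether it is inside $R$ or on its
boundary.

Increase $\psi$ on $Z$ by a small $\varepsilon>0$. This only decreases the
flow on arcs of positive flow. It also does not increase the spread of any
window $I$. If all corners of $I$ are in $Z$, they rise together. Otherwise,
walk in $I$ from a corner in $Z$ to a nearest corner outside $Z$. The height
stays constant and then strictly increases. So no corner in $Z$ is highest in
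$I$, the maximum does not change, and the minimum does not decrease. This
contradicts the maximality of $\psi$. Hence $f'$ has no left basin, and
neither does $g\le f'$. By symmetry $g$ has no right basin.

Let $H$ be the graph formed by the arcs with $g(e)>0$, and let $H'$ be a
component of $H$. The number of corners of $H'$ at $v$ that lie between an
incoming and an outgoing arc is $a_g(v)$. For a face $F$ of $H'$, let $b(F)$
be the number of corners in $F$ that are not of this kind. These are the
places where the boundary of $F$ changes direction, so $b(F)$ is even. The
number of corners is twice the number of arcs, and Euler's formula gives
\[
 \sum_{v}(a_g(v)-2)+\sum_F(b(F)-2)=-4 .
\]
A vertex of $H'$ with $a_g(v)=0$ is a terminal. A face with $b(F)=0$ contains
a terminal, since it is not a basin. Let $\tau(H')$ be the number of terminals
on $H'$ plus the number of faces of $H'$ that contain a terminal. It follows
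that
\begin{equation} \label{eq:index}
 0\le\sum_{\text{saddles }v\text{ in }H'}(a_g(v)-2)\le 2(\tau(H')-2).
\end{equation}

The components of $H$ and the faces of $H$, joined by incidence, form a tree.
Attach every terminal as a leaf to the component or the face that contains it,
and take the smallest subtree that contains these $k$ leaves. Each $H'$ has
degree $\tau(H')\ge2$ in this subtree. In a tree with $k$ leaves, the sum of
$\deg-2$ over the internal nodes is $k-2$. So by \eqref{eq:index} the sum of
$a_g(v)-2$ over all saddles is at most $2(k-2)$. Every saddle contributes at
least $2$, and the second property follows.
\end{proof}

Flattening preserves the value of a flow and its weak feasibility. When we do
not specify $\mathcal I$, it is empty.

\section{The extended graph and minimum cut} \label{sec:ext}

For $X\subseteq U$ we define the \emph{extended graph} $G_X$, which has only
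arc capacities. We split each $x\in X$ into a vertex $x'$ that takes the
incoming arcs and a vertex $x''$ that takes the outgoing arcs, and add an arc
$(x',x'')$ of capacity $c(x)$. We replace each $v\in U\setminus X$ with a
directed cycle of arcs of capacity $c(v)$. The cycle has one vertex for each
arc at $v$, in the order of the embedding. (The cycles of \cite{KN11,ZLC08}
are undirected and have capacity $c(v)/2$. This is equivalent, but we wish to
keep integers integral.) Last, we add a source $s^*$ with an arc of capacity
$d(s)$ to each $s\in S$, and a sink $t^*$ with an arc of capacity $d(t)$ from
each $t\in T$.

The arcs of the cycle of $v$ correspond to the corners of $v$. Conservation
forces their flows to equal the heights, up to a common sign and an additive
constant. Therefore the restrictions to $E$ of the flows of $G_X$ are exactly
the weakly feasible flows $f$ with $\load_f(x)\le c(x)$ for all $x\in X$. In
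particular, the maximum flow value of $G_X$ is at least that of $G$, and it
does not increase when $X$ grows.

The next lemma is essentially from \cite{EFMM21}.

\begin{lemma} \label{lem:apex}
A maximum flow in $G_X$ can be found in $O((k+|X|)^3 n\log n)$ time. It is
integral if the capacities and quotas are.
\end{lemma}
\begin{proof}
We use the following result of Hochstein and Weihe~\cite{HW07}, in the form
given in \cite[Section~5]{BKMNW17} and \cite[Section~3.3]{EFMM21}. Let $P$ be
a set of vertices that contains the source and the sink of a graph with arc
capacities. Then a maximum flow can be found with $O(|P|^3)$ \emph{pushes},
and at most linear additional time per push. A push is given $u,w\in P$ and a
bound. It sends as much flow as possible, up to the bound, from $u$ to $w$ in
the current residual graph without $P\setminus\{u,w\}$.

Let $P$ consist of $s^*$, $t^*$, the terminals, and $x',x''$ for all $x\in X$.
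A push that involves $s^*$ or $t^*$ can use only a direct arc. If $u$ and $w$
come from different vertices of $G$ then the graph of the push is planar. We
impose the bound by an extra arc into $u$, and apply the $O(n\log n)$ time
algorithm of \cite{BK09}.

If $\{u,w\}=\{x',x''\}$, we treat the direct arc separately, and replace $u$
and $w$ with one leaf for each of their other arcs. We get a planar graph
whose sources and sinks are all on one face, and in such a graph a maximum
flow can be found in $O(n\log n)$ time \cite{MN95,HKRS97,BH13}. If this flow
exceeds the bound, we make it acyclic in $O(n\log n)$ time~\cite{ST83} and
return the surplus in reverse topological order. All these steps preserve
integrality.
\end{proof}

\begin{lemma} \label{lem:mincut}
A clean minimum cut of $G$ can be found in $O(k^7 n\log n)$ time.
\end{lemma}
\begin{proof}
Start with $X=\emptyset$, and repeat the following $k-2$ times. Find a maximum
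flow in $G_X$, restrict it to $E$, flatten it, and add to $X$ all its saddles
that are in $U$. By Lemma~\ref{lem:flat} we always have $|X|\le k^2$, so each
round takes $O(k^6n\log n)$ time.

For the analysis fix a clean minimum cut of $G$, and let $\lambda$ be its
capacity. Suppose that the maximum flow value of $G_X$ exceeds $\lambda$. By
Lemma~\ref{lem:pinch}, the flattened flow overloads a pinch of this cut, and
this pinch is a saddle. It is not in $X$, because flattening does not increase
loads. So each round in which the value exceeds $\lambda$ adds a new pinch to
$X$, and the value cannot exceed $\lambda$ when $X$ contains all pinches. By
Lemma~\ref{lem:euler} there are at most $k-2$ pinches. Hence the value for the
final $X$ is $\lambda$.

Compute a minimum cut of the final $G_X$, and let $\Sigma$ be its source side.
Put $x\in X$ in $A$ if $x''\in\Sigma$, in $Y$ if $x'\in\Sigma$ and
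$x''\notin\Sigma$, and in $B$ otherwise. Put any other vertex in $A$ if all
the vertices that represent it are in $\Sigma$, in $B$ if none is, and in $Y$
otherwise. In the last case an arc of its cycle leaves $\Sigma$. Every term of
$c(A,Y,B)$ is thus the capacity of a distinct arc that leaves $\Sigma$, so
$(A,Y,B)$ is a minimum cut. We clean it by Lemma~\ref{lem:clean}.
\end{proof}

This lemma does not give a flow, since a maximum flow of the final $G_X$ may
still overload vertices outside $X$. It does let us fix the flow on a few
arcs. Let $z$ be an arc capacity or a quota, let $\lambda$ be the maximum flow
value, and let $\lambda_0$ be this value when $z$ is set to $0$. To
\emph{trim} $z$ is to replace it with $\lambda-\lambda_0$.

\begin{lemma} \label{lem:trim}
Trimming takes $O(k^7n\log n)$ time. It does not increase $z$ and does not
change the maximum flow value. Afterwards every maximum flow uses $z$ in full.
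\end{lemma}
\begin{proof}
A cut that has capacity $\lambda_0$ for $z=0$ shows that a feasible flow that
uses $z'$ units of $z$ has value at most $\lambda_0+z'$. So every feasible
flow of value $\lambda$ has $z\ge z'\ge\lambda-\lambda_0$. After trimming, a
cut that counts $z$ has capacity at least $\lambda_0+(\lambda-\lambda_0)$, and
the other cuts are unchanged.
\end{proof}

\section{Finding a tight cut} \label{sec:tight}

In this section $G$ is a solvable network, and $D$ is the value of its
complete flows. A cut is \emph{tight} if its capacity is $D$. Our goal is to
either find a complete feasible flow, or lower arc capacities so that the
network stays solvable and some clean cut with a pinch becomes tight.

Find a maximum flow in $G_\emptyset$, and let $f$ be its flattened restriction
to $E$. This flow is complete and weakly feasible. We lower the capacities
towards $f$, one arc at a time. Number the arcs $e_1,\dots,e_m$. For
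$0\le j\le m$ let $N_j$ be the network in which $e_i$ has capacity $c(e_i)$ if
$i\le j$, and capacity $f(e_i)$ if $i>j$. Then $N_m=G$, and if $N_j$ is
solvable then so is $N_{j+1}$. Let $j^*$ be the largest $j$ for which $N_j$ is
not solvable, or $-1$ if there is none.

The point of this choice is that $f$ is weakly feasible in every $N_j$. So by
Lemma~\ref{lem:pinch}, every clean cut whose capacity drops below $D$ has a
pinch.

A binary search with Lemma~\ref{lem:mincut} finds $j^*$ in
$O(k^7n\log^2n)$ time. To save a logarithmic factor we search with a
linear-time test, which may wrongly accept a network that is not solvable.

\subsection{A linear-time test}

Let $M$ be a set of \emph{marked} corners of vertices of $U$. A \emph{segment}
is the window that goes clockwise from a marked corner to the next marked
corner of the same vertex, including both. If a vertex has a single mark, its
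segment goes once around it. A flow $g$ \emph{respects} $M$ if every vertex
$v$ that has a mark satisfies
\[
 \sum_{\text{segments }I\text{ of }v}\spread_g(I)\le 2c(v).
\]
The segments of $v$ partition its arcs, and the spread of a segment is at most
the total flow on its arcs. So the sum is at most $2\load_g(v)$, and every
feasible flow respects $M$.

We use the theorem of Tardos~\cite{T86}: a system of linear inequalities with
coefficients in $\{0,1,-1\}$ can be solved, or found infeasible, with a number
of arithmetic operations that is polynomial in its dimensions and independent
of the right-hand side. See \cite{DNV20} for real right-hand sides.

\begin{lemma} \label{lem:test}
Given $j$ and a set $M$ of $r$ marks, we can find a complete weakly feasible
flow in $N_j$ that respects $M$, or determine that there is none, in
$O((r+1)n)+r^{O(1)}$ time.
\end{lemma}
\begin{proof}
If $M$ is empty we return $f$. Otherwise we look for a flow of the form
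$f_\psi$. The \emph{planar constraints} are the arc bounds of $N_j$, and for
every $v\in U$ without marks, with full window $I$, the constraints
\[
 z_I+\min_I p_f\le p_f(q)+\psi(F(q))\le z_I+\min_I p_f+c(v) \quad (q\in I).
\]
These difference constraints form a planar graph. The zero vector satisfies
them, because $f$ is weakly feasible in $N_j$. Let $\dist$ denote distance in
this graph.

Let $\mathcal J$ consist of the segments and the full windows of the vertices
that have marks, so $|\mathcal J|\le2r$. For $I\in\mathcal J$ we introduce
variables $\lo_I$ and $\hi_I$. The remaining requirements are
\begin{align}
 &\lo_I\le p_f(q)+\psi(F(q))\le\hi_I && (I\in\mathcal J,\ q\in I), \label{eq:lohi}\\
 &\hi_I-\lo_I\le c(v) && (I\in\mathcal J\text{ the full window of }v), \label{eq:full}\\
 &\textstyle\sum_{\text{segments }I\text{ of }v}(\hi_I-\lo_I)\le 2c(v) && (v\text{ has a mark}). \label{eq:seg}
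\end{align}
For $I\in\mathcal J$ and a node $x$ of the planar graph, let
\[
 \delta_I(x)=\min_{q\in I}\bigl(\dist(F(q),x)-p_f(q)\bigr).
\]
We compute $\delta_I$ in $O(n)$ time from an auxiliary source, drawn at the
vertex of $I$, after adding a constant to the lengths of its arcs to make them
nonnegative.

Fix values for all $\lo_I$ and $\hi_I$. The function
$x\mapsto\min_I(\hi_I+\delta_I(x))$ is the largest solution of the planar
constraints together with the upper bounds in \eqref{eq:lohi}. So the lower
bounds in \eqref{eq:lohi} can also be met if and only if this function meets
them, that is,
\begin{equation} \label{eq:small}
 \lo_J-\hi_I\le\min_{q\in J}\bigl(p_f(q)+\delta_I(F(q))\bigr)
 \qquad (I,J\in\mathcal J).
\end{equation}
Each corner is in at most three windows of $\mathcal J$, so we get all
right-hand sides in $O(rn)$ time. The system \eqref{eq:full}--\eqref{eq:small}
has $O(r)$ variables, $O(r^2)$ inequalities, and coefficients in $\{0,1,-1\}$.
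We solve it by Tardos's algorithm. If it has a solution, we recover $\psi$ in
$O(rn)$ time.
\end{proof}

\subsection{The search}

If the test rejects $N_j$, then $N_j$ is not solvable. If it accepts, we use
the flow that it returns to choose better marks.

We keep a weight on every corner of a vertex of $U$, and a \emph{score} on
every index in $\{0,\dots,m-1\}$. All weights and scores start at $1$. Let $W$
denote the current total weight, so initially $W\le2m$. A \emph{gap} is a
maximal run of consecutive unmarked corners of a vertex of $U$. If a vertex
has no marks then all its corners form one gap. Logarithms are in base $2$.
Let $\rho=128k^2$ and $R=\lceil25k\log(2m)\rceil$. We perform $R$ rounds of
the following steps, and stop earlier if all scores are $0$.

\begin{enumerate}
\item Choose a new set $M$ of marks, such that every gap has weight at most
$W/\rho$. For this, at each vertex of total weight more than $W/\rho$ mark one
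corner, go around the vertex, and mark every corner that would bring the
current gap above $W/\rho$.
\item Choose $j$ such that the indices $i\le j$ have at least half of the
total score, and so do the indices $i\ge j$. Apply Lemma~\ref{lem:test} to $j$
and $M$.
\item If the test rejects, set the scores of all $i\le j$ to $0$.
\item If the test accepts, halve the scores of all $i\ge j$. Flatten the
returned flow, with the segments as $\mathcal I$, and let $g$ be the result.
At each saddle $v\in U$ of $g$, and for each of the $a_g(v)$ changes of
direction, choose a \emph{turning corner} between the two arcs of that change.
Double the weights of all corners in the gaps that contain a turning corner.
\end{enumerate}
We output the largest rejected index, or $-1$ if no index was rejected.

\begin{lemma} \label{lem:search}
The search outputs $j^*$, and takes $O(k^3n\log n)+k^{O(1)}\log n$ time.
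\end{lemma}
\begin{proof}
Fewer than $\rho$ vertices get marks. Every mark other than the first at its
vertex has, together with the gap before it, weight more than $W/\rho$. So
$|M|\le2\rho$, a round takes $O(k^2n)+k^{O(1)}$ time, and the time bound
follows.

Every rejected index is at most $j^*$. It remains to show that if $j^*\ge0$
then $j^*$ is rejected in some round. Fix a clean cut whose capacity in
$N_{j^*}$ is less than $D$. Let $Q$ be the set of corners of its pinches that
separate an $A$-sector from a $B$-sector. By Lemma~\ref{lem:euler},
$|Q|\le4\kappa<4k$. Call a round \emph{misleading} if the test accepts an
index $j\le j^*$. We claim that each misleading round doubles the weight of a
corner of $Q$.

In such a round $g$ is a complete weakly feasible flow in $N_j$ that respects
$M$, and the capacity of our cut in $N_j$ is less than $D$. By
Lemma~\ref{lem:pinch} there is a pinch $y$ with $\net_g(y)>c(y)$, which is a
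saddle of $g$. Let $Q_y$ and $M_y$ be the corners of $y$ in $Q$ and in $M$.
Suppose that no corner of $Q_y$ is in a gap that contains a turning corner.
Then $M_y$ is nonempty, since $y$ has turning corners.

For a set $P$ of corners of $y$, let $\var(P)$ be the sum of the absolute
differences of $p_g$ between cyclically consecutive members of $P$. Adding
corners to $P$ does not decrease $\var(P)$. The net flow into $y$ through the
$A$-sectors is $\net_g(y)$, and so is the net flow out of $y$ through the
$B$-sectors. Hence $\var(Q_y)\ge2\net_g(y)$.

Consider a segment whose gap contains a corner of $Q_y$. This gap has no
turning corner, so the arcs of the segment that carry flow are all incoming or
all outgoing. Thus $p_g$ is monotone along the segment, and adding its corners
to $M_y$ does not change $\var$. Therefore
\[
 2\net_g(y)\le\var(Q_y\cup M_y)=\var(M_y)
 \le\sum_{\text{segments }I\text{ of }y}\spread_g(I)\le2c(y).
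\]
This contradiction proves the claim.

Let $L$ be the number of misleading rounds. By Lemma~\ref{lem:flat} a round
has fewer than $4k$ turning corners, so it multiplies $W$ by at most
$1+4k/\rho=1+1/(32k)$. If $L>0$ then some corner of $Q$ is doubled at least
$L/(4k)$ times. In any case $2^{L/(4k)}\le2m(1+1/(32k))^R$, which gives
\[
 L\le4k\log(2m)+R/5 .
\]
Suppose that $j^*$ is never rejected. Then its score is never set to $0$, all
$R$ rounds take place, and its final score is $2^{-L}$. Every round removes at
least a quarter of the total score, so $2^{-L}\le m(3/4)^R$. Since
$\log(4/3)>2/5$, we get $2R/5<L+\log m$. The two inequalities imply
$R<5(4k+1)\log(2m)$, contrary to the choice of $R$.
\end{proof}

\begin{lemma} \label{lem:tight}
Given a solvable network $G$, in $O(k^7n\log n)+k^{O(1)}\log n$ time we can
either find a complete feasible flow, or find a solvable network $N$, obtained
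from $G$ by lowering arc capacities, together with a clean tight cut of $N$
that has a pinch.
\end{lemma}
\begin{proof}
We compute $f$ and $j^*$. Suppose first that $j^*=-1$, so $N_0$ is solvable.
Let $X$ be the set of saddles of $f$ in $U$, of which there are at most $k-2$.
Find a maximum flow in the extended graph $(N_0)_X$. Its restriction $g$ is
complete and obeys the capacities of $X$. Since $g\le f$, every
$v\in U\setminus X$ has $\load_g(v)\le\load_f(v)=\spread_f(v)\le c(v)$. So $g$
is feasible.

Otherwise, find a clean minimum cut of $N_{j^*}$. Its capacity is $D-\Delta$
for some $\Delta>0$, and by Lemma~\ref{lem:pinch}, applied to $f$, it has a
pinch. The solvable network $N_{j^*+1}$ differs from $N_{j^*}$ only in the
capacity of $e=e_{j^*+1}$. So every cut of capacity less than $D$ in $N_{j^*}$
counts $e$, and $\Delta\le c(e)-f(e)$. Let $N$ be $N_{j^*}$ with the capacity
of $e$ raised by $\Delta$. All cuts of $N$ have capacity at least $D$, so $N$
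is solvable, and our cut is tight in $N$.
\end{proof}

\section{Splitting along a tight cut} \label{sec:split}

Let $N$ be a solvable network with a clean tight cut $(A,Y,B)$ for which
$\kappa\ge1$. In this section we split $N$ into independent networks. The
split creates new terminals, but thanks to the pinches it still makes
progress.

A complete feasible flow satisfies \eqref{eq:cut} with equality, and has
$\net(y)=c(y)$ for all $y\in Y$. So it saturates the arcs from $A$ to $B$, and
sends $c(y)$ units from $A$ through $y$ to $B$ for each $y\in Y$. It does not
use the arcs from $B$ to $A$, from $Y$ to $A$, or from $B$ to $Y$. We set the
capacities of these unused arcs to $0$.

It remains to decide how the sectors of a pinch share its capacity. For every
sector of every $y\in Y$ we add a new vertex without capacity, and move the
arcs of the sector from $y$ to it. We join the new vertex to $y$ by an arc of
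capacity $c(y)$, called a \emph{link}. The link enters $y$ for an $A$-sector
and leaves $y$ for a $B$-sector. The network remains planar and solvable, and
its complete feasible flows restrict to complete feasible flows of $N$. If $y$
is not a pinch then these flows saturate its two links. We trim the links of
the pinches one after the other, applying Lemma~\ref{lem:trim} to a
triangulated copy. There are at most $4\kappa$ such links.

Call the resulting network $N'$. Let $A'$ consist of $A$ and the vertices of
the $A$-sectors, and define $B'$ in the same way. Every complete feasible flow
of $N'$ saturates all arcs that join two different sets among $A'$, $Y$ and
$B'$.

For each component $C$ of $N'[A']$ we form a network $N_C$. We contract every
component of $N'-C$ to a single vertex and delete the loops. Each contracted
vertex becomes a sink, whose quota is the total capacity of the arcs that
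enter it. The arcs that leave it have capacity $0$. The terminals in $C$ keep
their quotas. For each component $C$ of $N'[B']$ we do the same, except that
the contracted vertices become sources, with the total capacity of the
outgoing arcs as quota. The networks $N_C$ are planar, but need not be normal.
Let $k_C$ be the number of terminals of $N_C$.

\begin{lemma} \label{lem:split}
There are at most $k$ networks $N_C$, and they can be constructed in
$O(\kappa k^7n\log n)$ time. They have the following properties.
\begin{enumerate}
\item Each $N_C$ is solvable, and any complete feasible flows of the networks
$N_C$ combine into a complete feasible flow of $N$.
\item Each $k_C$ is at least $2$, and $\sum_C(k_C-2)\le k-2-\kappa$.
\item The number of arcs of positive capacity in $N_C$ exceeds that in $N$ by
at most $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $N$ is normal, the other ends of the arcs of an $A$-sector lie on a walk
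in $N[A]$. So $N'[A']$ has $K(A)$ components, each containing a source.
Likewise $N'[B']$ has $K(B)$ components, each containing a sink. Hence there
are at most $k$ networks. The trimming dominates the time.

The restriction of a complete feasible flow of $N'$ shows that $N_C$ is
solvable. Conversely, a complete flow of $N_C$ saturates all arcs between $C$
and the rest of $N'$. So the flows of different networks agree on common arcs,
and on the links they agree with every complete feasible flow of $N'$. The
constraints at the vertices of $Y$ therefore hold. Every other constraint
belongs to one of the networks $N_C$. This proves the first property.

Let $t_C\ge1$ be the number of components of $N'-C$. The set $C$ contains a
terminal, so $k_C\ge2$. The graph $N'-A'$ has $K(B\cup Y)$ components.
Contract each of them, and each component of $N'[A']$, and take a spanning
tree of the resulting connected bipartite graph. The node $C\subseteq A'$ has
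degree at least $t_C$ in this tree. Thus the sum of $t_C$ over
$C\subseteq A'$ is at most $K(A)+K(B\cup Y)-1$. If $A$ contains $k_A$
terminals and $B$ contains $k_B$, we get
\begin{align*}
 \sum_{C\subseteq A'}(k_C-2)&\le k_A+K(B\cup Y)-K(A)-1,\\
 \sum_{C\subseteq B'}(k_C-2)&\le k_B+K(A\cup Y)-K(B)-1,
\end{align*}
where the second inequality is symmetric to the first. By
Lemma~\ref{lem:euler} the right-hand sides add up to $k-2-\kappa$.

For the last property let $C\subseteq A'$; the other case is symmetric. The
only new arcs in $N_C$ are links. A vertex $y\in Y$ contributes at most
$\sigma(y)$ links of positive capacity, and none if $c(y)=0$. If $c(y)>0$ then
$N$ has an arc of positive capacity from $y$ to $B$, and this arc is not in
$N_C$. So the increase is at most $\sum_y(\sigma(y)-1)=\kappa$.
\end{proof}

\section{The algorithm} \label{sec:alg}

We first make the input normal and trim the $k$ quotas one after the other. By
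Lemma~\ref{lem:trim} the resulting network is solvable, and each of its
complete feasible flows gives a maximum flow of the input. This takes
$O(k^8n\log n)$ time.

We find a complete feasible flow recursively. Apply Lemma~\ref{lem:tight}. If
it returns a flow, we are done. Otherwise we split the network that it returns
as in Section~\ref{sec:split}. From each $N_C$ we delete the arcs of capacity
$0$, and consider the remaining components. In a component that lacks a source
or a sink all quotas are $0$, and we use the zero flow. In every other
component the vertices with capacities are still pairwise nonadjacent, so we
triangulate it and solve it recursively. By Lemma~\ref{lem:split} the
resulting flows combine into a complete feasible flow.

To bound the time, call the number of terminals of a network, minus $2$, its
\emph{rank}. Ranks are nonnegative. By Lemma~\ref{lem:split} a split decreases
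the total rank by at least $\kappa\ge1$, and passing to components does not
increase it. Therefore the values of $\kappa$ over all splits add up to at
most $k-2$. It follows that there are at most $k-2$ splits, and that together
they take $O(k^8n\log n)$ time. By the last property in Lemma~\ref{lem:split},
every network in the recursion has $O(n+k)=O(n)$ arcs of positive capacity,
and so $O(n)$ arcs after it is triangulated.

The networks created by one split have at most $3k$ terminals in total, so the
recursion contains $O(k^2)$ networks. For a network of rank $0$,
Lemma~\ref{lem:tight} takes $O(n\log n)$ time. The networks of positive rank
at one level of the recursion have total rank at most $k-2$, and hence at most
$3k$ terminals in total. Applying Lemma~\ref{lem:tight} to all of them takes
$O(k^7n\log n)+k^{O(1)}\log n$ time, and there are fewer than $k$ levels.

The linear programs serve only to determine the indices $j^*$. All capacities
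and quotas in the recursion, and the flow that we output, are obtained from
the input by additions and subtractions. We have proved our main result.

\begin{theorem} \label{thm:main}
A maximum flow in a directed planar graph with $n$ vertices, $k$ sources and
sinks, and real capacities on arcs and vertices can be found deterministically
in $O(k^8n\log n)+k^{O(1)}\log n$ time. In particular, the time is
$O(n\log n)$ for every fixed $k$. If the capacities are integers then the flow
is integral.
\end{theorem}

The theorem covers undirected planar graphs as well, by replacing each edge
with two opposite arcs. We leave open whether, for real capacities, there is
an $n\log^{O(1)}n$ bound that does not depend on $k$.

\end{document}
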